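\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Dynamic Disclosure with Many Pieces of Timestamped Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender privately accumulates timestamped evidence about a two-state Markov chain and chooses which pieces to disclose and when. Kolb and Zhou (2026) solve the game with one piece. We solve it with any finite or infinite number of pieces, provided that the arrival rate does not rise as evidence accumulates. An index determines an equilibrium that is independent of the discount rate. Good evidence is disclosed on arrival, and bad evidence is disclosed after a bounded delay whenever the bad state is not absorbing and the arrival rate has yet to reach its limit. This establishes their two conjectures on multiple pieces of evidence. Equilibrium beliefs are unique under a monotonicity condition that is vacuous with one piece and cannot be dropped with two. The condition on rates is exact: after any increase in the rate, there are priors and discount rates for which no equilibrium has immediate disclosure of good evidence.
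\end{abstract}

\section{Introduction}

Dated evidence is seldom produced only once. Products are retested, borrowers are reassessed, and plants are inspected again. A party that releases one dated report therefore settles what was true on that date but invites a new question: what did the later reports say? The value of a disclosure depends on how the audience will read the silence that follows it.

\citet{KZ} study a sender who obtains a single piece of evidence about a binary Markov state. Their Theorem 1 shows that with timestamps the equilibrium is unique, good evidence is disclosed at once, and bad evidence is disclosed after a deterministic delay unless the bad state is absorbing. In their Section 5.3 they leave the game with several pieces unsolved and make two conjectures about it. The first is that good evidence is still disclosed immediately. The second is that bad evidence is still disclosed eventually if the number of pieces is finite or the arrival rate falls sufficiently with each piece.

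We solve that game. After $k$ pieces, the next arrives at rate $\mu_k$, and the sender may disclose any of his pieces at any time. The single-piece model is the case $\mu_1=0$. Theorem \ref{thm:main} covers every nonincreasing sequence of rates. Each set of evidence has an index, computed from a system of ordinary differential equations. In equilibrium the sender displays the initial segment of his evidence with the highest current index, and the receiver's belief equals that index. Both conjectures hold in this equilibrium. The second holds under a weaker hypothesis than was proposed: any decrease in the rate, however small and however far ahead, is enough.

The main difficulty is that disclosure cannot be undone. With one piece, the belief after disclosure is exogenous, and its drift is easily compared with that of the belief after silence. With several pieces, both beliefs are averages over endogenous pools of concealed evidence. We prove that they still cross in only one direction. The sender thus never regrets a disclosure, and his discount rate is irrelevant.

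We then ask whether the single-piece theorem extends with no hypotheses at all. It does not, for two separate reasons. First, Theorem \ref{thm:necessity} shows that nonincreasing rates are necessary for good evidence to be disclosed immediately at all priors and discount rates. Second, Proposition \ref{prop:multiple} shows that with two pieces, unrestricted beliefs support an equilibrium in which even good evidence is withheld. Our uniqueness result accordingly assumes that the receiver's beliefs are monotone, in a sense that is automatic with one piece.

Section \ref{sec:model} presents the model. Sections \ref{sec:nonincreasing} and \ref{sec:increasing} treat nonincreasing and increasing rates. Section \ref{sec:discussion} discusses the belief restriction and what remains open. Proofs are in the Appendix.

\subsection*{Related literature}

Our starting point is \citet{KZ}, who build on the models of uncertain evidence of \citet{Dye} and \citet{JK}. We take from them the environment, the idea that disclosure occurs when two belief paths cross, and the observation that the sender's ex ante payoff is the same in all equilibria. Here that observation is the basis of the uniqueness proof.

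The Minimum Principle is due to \citet{ADK}. \citet{GKS} extend it to a sender with two signals about a fixed value, in a two-period model. \citet{KSS} allow repeated signals about a random walk, but a signal that is withheld cannot be disclosed later. In our model the state moves and old evidence remains available.

At a fixed date our game resembles a static evidence game \citep{HKP}. \citet{Rappoport} and \citet{Jiang} characterize payoffs in such games through averages over lower contour sets, and our index applies that idea to the tree of evidence histories. Its definition as a break-even level in a stopping problem follows \citet{Gittins}. The new step is to show that these date-by-date solutions are compatible with irreversible disclosure. The sender's motive for showing bad evidence, which is to reduce suspicion about what remains hidden, is related to \citet{Dziuda}.

\section{Model}\label{sec:model}

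Time is continuous. A hidden state $\theta_t\in\{0,1\}$ leaves state $i$ at rate $\lambda_i$, where $\lambda_1>0$ and $\lambda_0\ge0$. The common prior is $p_0=\Pr(\theta_0=1)\in(0,1)$.

The sender privately obtains evidence at dates $0<\tau_1<\tau_2<\cdots$ that are independent of the state. When he has $k$ pieces, the next arrives at rate $\mu_k$. The sequence $(\mu_k)$ is bounded by some $\bar\mu$, starts at $\mu_0>0$, and stays at zero if it reaches zero. The number of positive rates, $n\le\infty$, is the total number of pieces. The piece of \emph{rank} $j$ is the pair $(\tau_j,\theta_{\tau_j})$. It is \emph{good} if $\theta_{\tau_j}=1$ and \emph{bad} otherwise. A piece shows its timestamp and realization but not its rank. Let $E_t$ be the set of pieces obtained by $t$ and let $K_t=|E_t|$. For $j\le K_t$, the \emph{prefix} $E^j$ consists of the first $j$ pieces. A set \emph{extends} $h$ if $h$ is one of its prefixes.

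The \emph{record} $D_t\subseteq E_t$ is the set of pieces disclosed by $t$. It is nondecreasing and right-continuous. A strategy gives a possibly random plan for the record from each date onward, as a function of the evidence held and the disclosures made before that date. Plans are consistent over time. After each public history $H_t=(D_u)_{u\le t}$, the receiver holds a belief about $E_t$. It induces a probability $\pi_t$ that $\theta_t=1$, which we take to be right-continuous in $t$. The sender maximizes $\Ex\int_0^\infty e^{-rt}\pi_t\,dt$, with $r>0$. In an \emph{equilibrium}, the sender's plan is optimal at every private history and beliefs follow Bayes' rule wherever it applies.

\paragraph{Belief evolution.} Let $\Lambda=\lambda_0+\lambda_1$ and $p^*=\lambda_0/\Lambda$. Without news, a belief $x$ moves in $a$ units of time to
\[
\phi_a(x)=p^*+(x-p^*)e^{-\Lambda a}.
\]
For an evidence set $h$, let $(s_h,x_h)$ be its newest piece, with $(s_\emptyset,x_\emptyset)=(0,p_0)$. A sender who holds exactly $h$ assigns probability $v_t(h)=\phi_{t-s_h}(x_h)$ to $\theta_t=1$, and $\pi_t$ is the receiver's expectation of $v_t(E_t)$. We write $P_t(\cdot\mid h)$ for the prior law of $E_t$ given that $h$ is a prefix of $E_t$.

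\paragraph{Monotone beliefs.} Let $L_t$ be the rank of the newest disclosed piece, with $L_t=0$ if the record is empty. A \emph{monotone weight} at $h$ is a measurable function $\ell\ge0$ on the extensions of $h$ such that $\ell(h)=1$ and $\ell$ weakly falls whenever a newer piece is appended.

\begin{definition}
An equilibrium is \emph{monotone} if, after every public history, the receiver's belief conditional on $E^{L_t}=h$ is proportional to $\ell\cdot P_t(\cdot\mid h)$ for some monotone weight $\ell$, which may depend on $h$ and on the history.
\end{definition}

The weight is the likelihood that the receiver assigns to what she has seen. She may suspect that newer evidence is being concealed. She may not think that holding one more such piece makes the sender \emph{more} likely to have shown just this record in just this way. When $n=1$, every equilibrium is monotone: nothing can follow a disclosed piece, and a sender without evidence is certainly silent.

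\section{Nonincreasing arrival rates}\label{sec:nonincreasing}

Throughout this section $\mu_0\ge\mu_1\ge\cdots$, and $\mu_\infty=\lim_k\mu_k$.

\subsection{Equilibrium characterization}

We first find how pessimistic a monotone belief can be. Fix a candidate belief $p\in[0,1]$ and suppose that we may remove the sender from a pool whenever he obtains a new piece, with the aim of minimizing the expectation of $\theta_t-p$ times the indicator that he stays. Let $V_k^y(a;p)$ be the value of this problem when he has $k$ pieces, the state is $y$, and $a$ units of time remain. The vectors $V_k=(V_k^0,V_k^1)$ solve
\begin{equation}\label{eq:V}
\dot V_k=QV_k+\mu_k\,(V_{k+1}\wedge0-V_k),\qquad V_k(0)=(-p,\,1-p).
\end{equation}
Here a dot denotes $\partial/\partial a$, the minimum $\wedge$ is componentwise, and $QF=(\lambda_0(F^1-F^0),\lambda_1(F^0-F^1))$. Put $V_k(x,a;p)=(1-x)V_k^0(a;p)+xV_k^1(a;p)$. This function is strictly decreasing in $p$ and has a unique root $I_k(x,a)\in[0,1]$. The \emph{index} of an evidence set $h$ at date $t$ is
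\[
\gamma_t(h)=I_{|h|}(x_h,\,t-s_h).
\]
The \emph{pool} $C_t(h)$ consists of the extensions $E$ of $h$ such that $\gamma_t(E^m)<\gamma_t(h)$ whenever $|h|<m\le|E|$. It contains $h$.

\begin{lemma}[Minimum Principle]\label{lem:min}
For every monotone weight $\ell$ at $h$, the mean of $v_t$ under the law proportional to $\ell\cdot P_t(\cdot\mid h)$ is at least $\gamma_t(h)$. Equality holds if $\ell$ is the indicator of $C_t(h)$. When $\gamma_t(h)>0$, it holds only if $\ell$ equals that indicator almost surely.
\end{lemma}

Suppose that the receiver responds to each record with its index. The sender then wants to include all pieces older than the newest one he shows, because a higher count means that further evidence arrives more slowly and silence is less suspicious. His myopic choice is therefore a prefix. Define
\[
\Gamma_t=\max_{0\le j\le K_t}\gamma_t(E^j),\qquad J_t=\max\{j\le K_t:\gamma_t(E^j)=\Gamma_t\}.
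\]
He can make the myopic choice at all dates only if $J_t$ never falls. The next lemma guarantees this, and it is the core of the paper.

\begin{lemma}[Single crossing]\label{lem:cross}
If $h'$ extends $h$ and $\gamma_t(h')\ge\gamma_t(h)$, then $\gamma_u(h')\ge\gamma_u(h)$ for all $u\ge t$.
\end{lemma}

The intuition is that, at a crossing, the longer record should generate less expectation of good news, so that silence erodes its index more slowly. This is not immediate. The pool behind the shorter record includes senders who have concealed many pieces and now obtain evidence very slowly. The proof compares the two slopes through the linearization of \eqref{eq:V}.

Let $T_j=\inf\{t:J_t\ge j\}$ be the date at which the myopic prefix first includes piece $j$.

\begin{theorem}\label{thm:main}
Let the rates be nonincreasing, with $n$ finite or infinite.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
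\item There is a monotone equilibrium, the same for all $r$, in which $D_t=E^{J_t}$ and $\pi_t=\Gamma_t$. Thus piece $j$ is disclosed at $T_j$.
\item In every monotone equilibrium, almost surely $L_t=J_t$ and $\pi_t=\Gamma_t$ for all $t$.
\item If piece $j$ is good, then $T_j=\tau_j$. If it is bad, then $T_j>\tau_j$, and there are two cases. When $\lambda_0>0$ and $\mu_{j-1}>\mu_\infty$, we have $T_j\le\tau_j+\alpha_j$ for a finite constant $\alpha_j$. Otherwise $T_j$ is the arrival date of the next good piece, or $\infty$ if there is none.
\end{enumerate}
\end{theorem}

Part (ii) determines the receiver's belief and the newest disclosed piece at every date. It leaves open only the timing of pieces that a newer disclosed piece has already superseded. For $n=1$ we have $I_1(x,a)=\phi_a(x)$, and bad evidence from date $s$ is disclosed when $\phi_{t-s}(0)=I_0(p_0,t)$. This is the equilibrium of \citet[Theorem 1]{KZ}.

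\subsection{Equilibrium properties}

If $n$ is finite, then $\mu_\infty=0$. Provided $\lambda_0>0$, every bad piece is then disclosed with bounded delay, even if the rate is constant until the last piece arrives. At the other extreme, Poisson arrivals give the sender no reason to show bad evidence until it has been superseded. Between these cases, what matters is whether the rate will ever fall, and the size of the fall plays no role.

As with one piece, the belief $\Gamma_t$ jumps only when good evidence arrives. A feature with no single-piece counterpart is that further bad news can speed up disclosure.

\begin{proposition}\label{prop:batch}
Let $\lambda_0>0$ and $\mu_j>\mu_\infty$, and consider the equilibrium of Theorem \ref{thm:main}(i). Suppose that piece $j$ is bad and would be disclosed at $T$ if nothing else arrived. If another bad piece arrives sufficiently soon after it, the two are disclosed together, strictly before $T$.
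\end{proposition}

The second piece says almost the same thing about the state as the first, but it proves that the sender has used up one more arrival.

\section{Increasing arrival rates}\label{sec:increasing}

If $\mu_k<\mu_{k+1}$, disclosing piece $k+1$ raises the receiver's expectation of further news. Consider a sender who obtains this piece when the receiver is already almost sure that the state is good. By hiding it he loses little, and he keeps the option of hiding the next piece from a receiver who underestimates how quickly it comes. The deviation produces only on-path histories, so no choice of off-path beliefs can deter it.

\begin{theorem}\label{thm:necessity}
Fix $\lambda_0$, $\lambda_1$, and rates with $\mu_k<\mu_{k+1}$ for some $k$. For all sufficiently large $r$, there is no equilibrium, monotone or not, in which all good evidence is almost surely disclosed on arrival. This holds for every prior if $k\ge1$, and for priors sufficiently close to $1$ (given $r$) if $k=0$.
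\end{theorem}

Theorems \ref{thm:main} and \ref{thm:necessity} together give an exact answer to the first conjecture. For any $\lambda_0$ and $\lambda_1$, an equilibrium with immediate disclosure of good evidence exists for all $(p_0,r)$ \emph{if and only if} the rates are nonincreasing.

\section{Discussion}\label{sec:discussion}

\subsection{A non-monotone equilibrium}

With one piece, the timestamp fixes the receiver's belief after any disclosure. With two, she can respond to an unexpected disclosure by supposing that the sender holds a fresh bad piece. The next result shows that this is enough to destroy uniqueness. It also shows that immediate disclosure of good evidence cannot be asserted of \emph{all} equilibria.

\begin{proposition}\label{prop:multiple}
Let $\mu_0\ge\mu_1>\mu_2=0$ and $\lambda_0>0$. For every $p_0$ and $r$, there is an equilibrium in which nothing is disclosed before the second piece arrives.
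\end{proposition}

\subsection{Modeling assumptions}

The strategy in Theorem \ref{thm:main}(i) maximizes the receiver's belief at every date along every path. It therefore remains an equilibrium strategy under any discounting and any flow payoff that increases with the belief. The uniqueness proof does use linearity of the payoff.

Monotonicity restricts beliefs on the equilibrium path as well as off it. Proposition \ref{prop:multiple} shows that some restriction is needed, but we do not know whether a restriction on off-path beliefs alone would suffice. We also do not characterize equilibrium when the rates increase.

\appendix
\section{Proofs}

\subsection{Preliminaries}

Vectors are ordered componentwise. The matrix $e^{uQ}$ is stochastic, and its entries are positive if $\lambda_0,u>0$. This gives the \emph{comparison principle}: if $F$ is absolutely continuous, $\dot F\ge(Q-\mu)F$ almost everywhere, and $F\ge0$ at some date, then $F\ge0$ at all later dates.

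The integral form of \eqref{eq:V} is
\begin{equation}\label{eq:int}
V_k(a)=e^{-\mu_ka}e^{aQ}(-p,1-p)+\int_0^a\mu_ke^{-\mu_ku}e^{uQ}\big(V_{k+1}(a-u)\wedge0\big)\,du.
\end{equation}
On $[0,\bar a]$, the right side is a sup-norm contraction with modulus $1-e^{-\bar\mu\bar a}$. So there is a unique bounded solution, obtained by iterating from zero. Iteration shows that $V_k$ is bounded by $1$ in absolute value, continuous in $(a,p)$, nonincreasing and $1$-Lipschitz in $p$, nonnegative at $p=0$, and nonpositive at $p=1$, and that $V_k^1\ge V_k^0$. The first term of \eqref{eq:int} then gives $V_k^1>V_k^0$ and makes every slope in $p$ at most $-e^{-\mu_ka}$. Hence $I_k$ is well defined and continuous, and $V_k(x,a;p)$ has the sign of $I_k(x,a)-p$.

Setting $\mu_i=0$ for $i\ge m$ leaves the first $m-k$ iterates for $V_k$ unchanged. So $V_k$ and $I_k$ are the limits of their counterparts in these \emph{truncated} models as $m\to\infty$. Finally, since $V_{k+1}\wedge0\le0$,
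\begin{equation}\label{eq:drop}
V_k(x,a;p)\le e^{-\mu_k(a-b)}\,V_k(\phi_{a-b}(x),b;p)\qquad\text{for }b\le a.
\end{equation}

The rates are nonincreasing everywhere below, except in the proof of Theorem \ref{thm:necessity}.

\begin{lemma}\label{lem:compare}
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item $V_k\le V_{k+1}$, so $I_k(x,a)$ is nondecreasing in $k$ and $x$. If $\lambda_0>0$, $\mu_k>\mu_\infty$, $p\in(0,1)$ and $a>0$, then $V_k^0(a;p)<V_{k+1}^0(a;p)$.
\item Let $p=I_k(x,a)$ and $j\ge k$. Then $V_j^1(b;p)>0$, that is, $I_j(1,b)>I_k(x,a)$, for all $b<a$. If $x<1$, this also holds for $b=a$.
\item $I_k(x,a)>0$ if and only if $\phi_a(x)>0$. If $\lambda_0>0$, then $\dot V_j^0>0$ at every zero of $V_j^0(\cdot\,;p)$. So there is at most one zero, and $I_j(0,\cdot)$ is strictly increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference $\Delta_i=V_{i+1}-V_i$ starts at zero and satisfies
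\[
\dot\Delta_i=(Q-\mu_i)\Delta_i+(\mu_i-\mu_{i+1})(V_{i+1}\vee0)+\mu_{i+1}(V_{i+2}\wedge0-V_{i+1}\wedge0).
\]
For finite $n$ we have $\Delta_i=0$ when $i\ge n$, and downward induction gives $\Delta_i\ge0$ for all $i$. The case $n=\infty$ follows by truncation.

For strictness, let $m\ge k$ be the first index with $\mu_m>\mu_{m+1}$. Near $a=0$ we have $V_i^0<0<V_i^1$. The second term in the equation for $\Delta_m$ is thus nonzero near $0$, and both components of $\Delta_m$ are positive for all $a>0$. If $m>k$, the third term in the equation for $\Delta_{m-1}$ is then nonzero near $0$. Repeat down to $k$.

(b) By \eqref{eq:drop}, $V_k(\phi_{a-b}(x),b;p)\ge0$. Since $\phi_{a-b}(x)<1$ and $V_k^1>V_k^0$, we get $V_k^1(b;p)>0$. Now use (a).

(c) At $p=0$, \eqref{eq:int} gives $V_k(x,a;0)=e^{-\mu_ka}\phi_a(x)$. At a zero of $V_j^0$ we have $V_{j+1}^0\ge0$ and $V_j^1>0$, so $\dot V_j^0=\lambda_0V_j^1>0$.
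\end{proof}

\subsection{Proof of Lemma \ref{lem:min}}

Let $k=|h|$ and $p=\gamma_t(h)$, and take expectations under $P_t(\cdot\mid h)$. Put $W_k=V_k(x_h,t-s_h;p)=0$ and $W_m=V_m(\theta_{\tau_m},t-\tau_m;p)$ for $k<m\le K_t$. Then $W_m$ has the sign of $\gamma_t(E^m)-p$. Equation \eqref{eq:int} says that on $\{K_t\ge m\}$,
\[
W_m=\Ex\big[(v_t(E_t)-p)\one_{\{K_t=m\}}+(W_{m+1}\wedge0)\one_{\{K_t>m\}}\;\big|\;E^m\big].
\]
Multiply by $\ell_m=\ell(E^m)$, take expectations, and sum over $m\ge k$. The sums converge because $\Ex K_t<\infty$, and we obtain
\[
\Ex\big[\ell(E_t)(v_t(E_t)-p)\big]=\Ex\sum_{m=k+1}^{K_t}\big[\ell_mW_m-\ell_{m-1}(W_m\wedge0)\big].
\]
Each summand is nonnegative, since $0\le\ell_m\le\ell_{m-1}$. It vanishes if $\ell_m=\ell_{m-1}\one_{\{W_m<0\}}$, and this recursion defines the indicator of $C_t(h)$. When $W_m\ne0$, it vanishes only in that case.

It remains to check that $W_m\neq0$ almost surely for $m>k$ when $p>0$. For a good piece, $W_m>0$ by Lemma \ref{lem:compare}(b). For a bad piece, Lemma \ref{lem:compare}(c) shows that $W_m<0$ if $\lambda_0=0$, and that $W_m=0$ for at most one timestamp if $\lambda_0>0$. \qed

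\subsection{Proof of Lemma \ref{lem:cross}}

We first compare slopes at a common value of the index.

\begin{lemma}\label{lem:slope}
Let $\lambda_0>0$, $k<j\le n<\infty$ and $0<b\le a$. If $I_k(x,a)=I_j(0,b)$, then the derivatives below exist, the one on the right is positive, and
\[
\partial_aI_k(x,a)\le\partial_aI_j(0,b).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: linearization.} Let $p\in(0,1)$ be the common value. We consider levels $i\in\{k,\dots,n\}$ and ages $u\in[0,a]$. Let $a_i$ be the zero of $V_i^0(\cdot\,;p)$, or $\infty$ if there is none. By Lemma \ref{lem:compare}, $V_i^0$ is negative before $a_i$ and positive after it, $a_i$ is nonincreasing in $i$, and $a_j=b$. Also, $V_i^1>0$ on $[0,a)$, and $V_i^1>0$ on $[0,b]$ when $i\ge j$.

For a family of vectors $F=(F_i)$, write $\widehat F_i(u)=(F_i^0(u)\one_{\{u<a_i\}},\,0)$. Consider the linear system
\begin{equation}\label{eq:lin}
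\dot F_i=QF_i+\mu_i(\widehat F_{i+1}-F_i)\quad\text{almost everywhere on }[0,a].
\end{equation}
Terms at level $n+1$ are absent because $\mu_n=0$. The family $V$ solves \eqref{eq:lin}. So does $\dot V$, which is Lipschitz by \eqref{eq:V}.

Each component of $V_{i+1}$ has at most one zero in $[0,a]$. Hence downward induction and dominated convergence in \eqref{eq:int} show that $N_i=-\partial_pV_i>0$ exists at $p$, and that $N$ also solves \eqref{eq:lin}. The initial values are
\[
V_i(0)=(-p,1-p),\qquad \dot V_i(0)=(\lambda_0,\,-\lambda_1-\mu_i(1-p)),\qquad N_i(0)=(1,1).
\]
Since $\dot V$ is jointly continuous in age and $p$, the function $V_i$ is differentiable in the two variables at these points. Implicit differentiation gives
\[
\partial_aI_k(x,a)=\frac{\dot V_k(x,a)}{N_k(x,a)},\qquad \kappa:=\partial_aI_j(0,b)=\frac{\dot V_j^0(b)}{N_j^0(b)}>0,
\]
where $F_k(x,a)=(1-x)F_k^0(a)+xF_k^1(a)$.

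For $\beta\in\mathbb R$, let
\[
G=\kappa N-\dot V+\beta V.
\]
This family solves \eqref{eq:lin}. Its initial value $G_i(0)$ is nonincreasing in $i$, because the rates are. For every $\beta$ we have $G_j^0(b)=0$. Since $V_k(x,a)=0$, it suffices to find one $\beta$ for which $G_k(a)\ge0$.

Choose the largest $\beta$ such that
\begin{equation}\label{eq:beta}
G_i^1\le0\text{ on }[0,a_i]\quad\text{for all }j\le i\le n.
\end{equation}
It exists because $V_i^1$ is continuous and positive on these compact intervals. By maximality, $G_m^1(c)=0$ for some $m\ge j$ and $c\le a_m$.

\textbf{Step 2: ordering the levels.} For $i\ge j$, let $b_i=\inf\{u\le a_i:G_i^0(u)<0\}$, with $b_i=a_i$ if the set is empty. We prove the following for $i=n,n-1,\dots,j$:
\begin{itemize}[itemsep=1pt]
\item[(A$_i$)] $G_l\ge G_i$ on $[0,b_i]$ for all $l\in\{k,\dots,i\}$.
\item[(B$_i$)] If $b_i<a_i$, then $G_i\le0$ on $[b_i,a]$. In either case, $\widehat G_i\le0$ on $[b_i,a]$.
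\end{itemize}
Assume both statements for $i+1$. When $i=n$, no assumption is needed. By (A$_{i+1}$), $b_{i+1}\le b_i$. If $b_i<a_i$, then $G_i(b_i)\le0$ by continuity and \eqref{eq:beta}. Since $\widehat G_{i+1}\le0$ from $b_i$ onward, the comparison principle gives (B$_i$).

On $[0,b_i)$ we have $\widehat G_{i+1}\le\widehat G_i$. This follows from (A$_{i+1}$) before $b_{i+1}$, and from $\widehat G_{i+1}\le0\le\widehat G_i$ afterward. On the same interval, $G_i\le\widehat G_i$ by \eqref{eq:beta}. Therefore, for every $l<i$,
\[
\dot G_i\le QG_i+\mu_i(\widehat G_i-G_i)\le QG_i+\mu_l(\widehat G_i-G_i)\quad\text{almost everywhere on }[0,b_i).
\]
Suppose that $G_{l+1}\ge G_i$ on $[0,b_i]$. Then $\widehat G_{l+1}\ge\widehat G_i$ on $[0,b_i)$, because $b_i\le a_{l+1}$. So $G_l-G_i$ satisfies the hypothesis of the comparison principle with $\mu=\mu_l$, and $G_l\ge G_i$ on $[0,b_i]$. Downward induction on $l$ proves (A$_i$).

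\textbf{Step 3: $b_j=b$ and $G_j(b)\ge0$.} If $b_j<b$, then $G_j^0(u)<0$ for some $u\in[b_j,b)$. On $[u,b]$ we have $G_j^1\le0$ and $\widehat G_{j+1}\le0$, so $\dot G_j^0\le-(\lambda_0+\mu_j)G_j^0$. This forces $G_j^0(b)<0$, a contradiction. Hence $b_j=b$ and $G_j^0\ge0$ on $[0,b]$.

By \eqref{eq:lin},
\begin{equation}\label{eq:one}
\frac{d}{du}\Big(e^{(\lambda_1+\mu_i)u}G_i^1(u)\Big)=\lambda_1e^{(\lambda_1+\mu_i)u}G_i^0(u).
\end{equation}
Let $c'=\min\{c,b_m\}$. If $c>b_m$, then $b_m<a_m$, so $G_m^0\le0$ on $[c',c]$ by (B$_m$). In either case, \eqref{eq:one} and $G_m^1(c)=0$ give $G_m^1(c')\ge0$. By (A$_m$), $G_j^1(c')\ge0$. Applying \eqref{eq:one} at level $j$ on $[c',b]$ gives $G_j^1(b)\ge0$.

\textbf{Step 4: conclusion.} By (A$_j$), $G_l(b)\ge0$ for $k\le l<j$. On $[b,a]$ we have $\widehat G_j=0$. The comparison principle, applied to $l=j-1,\dots,k$ in turn, shows that $G_l\ge0$ on $[b,a]$.
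\end{proof}

We now prove Lemma \ref{lem:cross}. Let $k=|h|<j=|h'|$, and write $(s,x)=(s_h,x_h)$ and $s'=s_{h'}>s$. If the newest piece of $h'$ is good, the claim follows from Lemma \ref{lem:compare}(b). If it is bad and $\lambda_0=0$, then $\gamma_u(h')=0$ for all $u$, while $\gamma_u(h)$ is either always zero or always positive. So assume that it is bad and that $\lambda_0>0$.

Suppose that $n$ is finite, and take any $t$ with $\gamma_t(h')\ge\gamma_t(h)$. Then
\[
0<I_k(x,t-s)\le I_j(0,t-s')<I_j(0,t-s).
\]
For $u$ near $t$, there is thus a unique $b(u)\in(0,u-s)$ with $I_j(0,b(u))=I_k(x,u-s)$. By Lemma \ref{lem:slope}, $b$ is differentiable and $b'\le1$. Since $b(t)\le t-s'$, we have $b(u)\le u-s'$ for $u$ slightly above $t$, which means that $\gamma_u(h')\ge\gamma_u(h)$. The set of dates at which this inequality holds is closed and extends to the right of each of its points. It therefore contains $[t,\infty)$.

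If $n=\infty$, take $\varepsilon\in(0,s'-s)$. Then $I_j(0,t-s'+\varepsilon)>I_k(x,t-s)$, and the same holds in all sufficiently long truncated models. In these models, the finite case with timestamp $s'-\varepsilon$ gives $I_j(0,u-s'+\varepsilon)\ge I_k(x,u-s)$ for $u\ge t$. Remove the truncation and then let $\varepsilon\to0$.\footnote{For $n=1$, the choice $\beta=-\Lambda$ gives $G_1\equiv0$ and $G_0(0)=(0,\mu_0(1-p))$, so the slope inequality is strict. The sender's best response is then unique at every private history, as in \citet{KZ}.} \qed

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Existence}

After any history with record $D$, let the receiver's belief be $P_t(\cdot\mid D)$ conditioned on $C_t(D)$. In particular, she takes $D$ to be a prefix. This belief is monotone, and $\pi_t=\gamma_t(D)$ by Lemma \ref{lem:min}.

Consider a private history at which the newest piece already disclosed has rank $L$. From then on, let the sender keep the record equal to $E^j$, where $j$ is the largest maximizer of $\gamma_t(E^j)$ over $L\le j\le K_t$. By Lemma \ref{lem:cross} this maximizer never falls, and by continuity of the index it is right-continuous. So the plans are feasible and consistent over time. On path, $D_t=E^{J_t}$.

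Under any other plan, the newest piece of the record $D_t$ has some rank $j\ge L$. Since $|D_t|\le j$, Lemma \ref{lem:compare}(a) gives $\gamma_t(D_t)\le\gamma_t(E^j)$. The prescribed plan thus maximizes $\pi_t$ at every date on every path.

To check Bayes' rule, start from the belief after any history with record $D$ at $t_0$. Under that belief $D$ is a prefix. The record at $t\ge t_0$ equals $h$ exactly when three conditions hold: $h$ is a prefix of $E_t$, it has the highest index among its own prefixes containing $D$, and $E_t\in C_t(h)$. On this event, the maximizer at each date in $[t_0,t]$ is at most $|h|$. So $h$ determines both the intervening history and whether $E_{t_0}\in C_{t_0}(D)$. The posterior is therefore $P_t(\cdot\mid h)$ conditioned on $C_t(h)$, as specified. This proves (i).

\subsubsection{Uniqueness}

Fix a monotone equilibrium. By Lemmas \ref{lem:min} and \ref{lem:compare}(a),
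\begin{equation}\label{eq:floor}
\pi_t\ge\gamma_t(D_t)\quad\text{after every history.}
\end{equation}
Iterated expectations give $\Ex\pi_t=\phi_t(p_0)$ in this equilibrium, and $\Ex\Gamma_t=\phi_t(p_0)$ by part (i). So the equilibrium payoff equals $\Ex\int_0^\infty e^{-rt}\Gamma_t\,dt$. Optimality then implies:
\begin{itemize}
\item[($*$)] Any plan that yields $\pi_t\ge\Gamma_t$ almost surely for almost every $t$ yields equality almost surely for almost every $t$.
\end{itemize}

We show by induction on $j\ge0$ that, for almost every $t$, the events $\{L_t=j\}$ and $\{J_t=j\}$ coincide almost surely and $\pi_t=\Gamma_t$ on them. Part (ii) then follows from right-continuity. Assume the claim for all $i<j$. Then, almost surely,
\begin{equation}\label{eq:agree}
\min\{L_t,j\}=\min\{J_t,j\}\quad\text{for all }t.
\end{equation}
Statements below about dates and histories hold for almost every $t$ and almost every equilibrium history $H_t$.

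\textbf{Step 1: a lower bound.} Let $(s,x)=(s_{D_t},x_{D_t})$ and $g_i=I_i(x,t-s)$, which is nondecreasing in $i$. Given $H_t$, let $w_i$ be the probability that $L_t=i$. When $w_i>0$, let $m_i$ be the mean of $v_t(E_t)$ given $H_t$ and $L_t=i$. Then $\pi_t=\sum_iw_im_i$, and $m_i\ge g_i$ by Lemma \ref{lem:min}. If $i_0$ is the smallest $i$ with $w_i>0$, it follows that
\begin{equation}\label{eq:mix}
\pi_t\ge g_{i_0},\quad\text{with equality only if } m_i=g_i=g_{i_0}\text{ whenever }w_i>0.
\end{equation}
Suppose that $w_j>0$. If $i_0<j$, the induction hypothesis gives $\pi_t=g_{i_0}$, so $\pi_t=m_j=g_j$. If $i_0=j$, then $\pi_t\ge g_j$. In both cases $\pi_t\ge\gamma_t(E^j)$ on $\{L_t=j\}$.

\textbf{Step 2: a deviation.} Let $\rho=\inf\{t:\max\{L_t,J_t\}>j\}$. Before $\rho$, we have $L_t=J_t$ by \eqref{eq:agree}, and $\pi_t\ge\Gamma_t$ by the induction hypothesis and Step 1. Let the sender follow his equilibrium strategy before $\rho$ and keep the record at $E^{J_t}$ from $\rho$ onward. This plan is feasible, and by \eqref{eq:floor} it yields $\pi_t\ge\Gamma_t$ after $\rho$ as well. By ($*$), $\pi_t=\Gamma_t$ before $\rho$. In particular, this holds on $\{L_t=J_t=j\}$.

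\textbf{Step 3: identifying the pool.} Suppose again that $w_j>0$. A monotone belief then gives positive probability to $\{L_t=K_t=j\}$, and on this event $J_t=j$ by \eqref{eq:agree}. Step 2 shows that $\pi_t=g_j\ge\gamma_t(\emptyset)>0$. Thus $m_j=g_j$, by \eqref{eq:mix} if $i_0=j$ and by Step 1 otherwise.

By the equality case of Lemma \ref{lem:min}, the law of $E_t$ given $L_t=j$ and $E^j=h$ is $P_t(\cdot\mid h)$ conditioned on $C_t(h)$. Since $J_t\ge j$ on $\{L_t=j\}$, we conclude that $\{L_t=j\}\subseteq\{J_t=j\}$ almost surely.

By the definition of $J_t$, the law of $E_t$ given $J_t=j$ and $E^j=h$ is the same. Let $q(h)>0$ be the mass it places on $h$. The events $\{L_t=K_t=j\}$ and $\{J_t=K_t=j\}$ coincide by \eqref{eq:agree}, so
\[
\Pr(L_t=j)=\Ex\left[\frac{\one_{\{L_t=K_t=j\}}}{q(E_t)}\right]=\Ex\left[\frac{\one_{\{J_t=K_t=j\}}}{q(E_t)}\right]=\Pr(J_t=j).
\]
The inclusion is therefore an almost sure equality. Together with Step 2, this completes the induction.

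\subsubsection{Disclosure dates}

A fresh good piece gives its prefix the index $1$, so $T_j=\tau_j$. A fresh bad piece gives the index $0<\gamma_{\tau_j}(\emptyset)$, so $T_j>\tau_j$.

If $\lambda_0=0$, a prefix ending in a bad piece has index $0$ forever and is never a maximizer. If $\lambda_0>0$ and $\mu_{j-1}=\mu_\infty$, then $I_i=I_{i-1}$ for all $i\ge j$. For any bad piece $i\ge j$, with $\tau_0=0$,
\[
\gamma_t(E^i)=I_{i-1}(0,t-\tau_i)<I_{i-1}(0,t-\tau_{i-1})\le\gamma_t(E^{i-1}).
\]
In both cases $J_t$ reaches $j$ only when a later good piece arrives.

Now let $\lambda_0>0$ and $\mu_k>\mu_\infty$, where $k=j-1$. Let $p=\lim_{a\to\infty}I_j(0,a)$. By \eqref{eq:drop} with $b=0$, we have $I_j(0,a)\le\phi_a(0)$, so $p\in(0,p^*]$. Also, $V_j^0(a;p)<0$ for all $a$. Put $f_i(u)=\mu_ie^{\mu_iu}(V_{i+1}(u;p)\wedge0)\le0$. Then
\begin{align}
e^{\mu_ia}V_i(a;p)&=e^{aQ}(-p,1-p)+\int_0^ae^{(a-u)Q}f_i(u)\,du,\label{eq:tilde}\\
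A_i(a):=e^{\mu_ia}V_i(p^*,a;p)&=p^*-p+\int_0^a\big[(1-p^*)f_i^0(u)+p^*f_i^1(u)\big]\,du.\notag
\end{align}
We claim that $A_j(\infty)\le0$. Otherwise $f_j$ would be integrable, and by dominated convergence both components of \eqref{eq:tilde} for $i=j$ would tend to $A_j(\infty)>0$. This contradicts $V_j^0<0$.

By Lemma \ref{lem:compare}(a), $f_k\le f_j$. Moreover, $f_k^0<f_j^0$ for small $u>0$. This is immediate if $\mu_k>\mu_j$, and it follows from the strict part of that lemma if $\mu_k=\mu_j>\mu_\infty$. Hence $A_k(\infty)<0$. By continuity, there are $a_0$ and $p'<p$ with $V_k(p^*,a_0;p')<0$. Since $\phi_{a-a_0}(1)\to p^*$, inequality \eqref{eq:drop} gives $V_k(1,a;p')<0$ for all large $a$.

There is thus a finite $\alpha_j$ such that $I_k(1,a)<p'<I_j(0,a)$ for all $a\ge\alpha_j$. At $t=\tau_j+\alpha_j$, every $i<j$ satisfies
\[
\gamma_t(E^i)\le I_k(1,t-\tau_i)<p'<\gamma_t(E^j).
\]
So $J_t\ge j$, which proves (iii). \qed

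\subsection{Proof of Proposition \ref{prop:batch}}

By Theorem \ref{thm:main}(iii), $T\in(\tau_j,\infty)$. The prefix $E^j$ has the highest index among $E^0,\dots,E^j$ at $T$, but at no earlier date. Lemma \ref{lem:compare}(a) gives $I_{j+1}(0,T-\tau_j)>I_j(0,T-\tau_j)$. If piece $j+1$ is bad and $\tau_{j+1}$ is close enough to $\tau_j$, then $E^{j+1}$ has a strictly higher index than each of $E^0,\dots,E^j$ at $T$. By continuity, the same is true shortly before $T$. So $T_{j+1}<T$. Since $J_t\ne j$ before $T$, we have $T_j=T_{j+1}$. \qed

\subsection{Proof of Theorem \ref{thm:necessity}}

Suppose that in some equilibrium all good evidence is disclosed on arrival. Let $\eta=1-p_0$ if $k=0$, and $\eta=0$ otherwise. Below, $M$ denotes constants that depend only on $\lambda_0$, $\lambda_1$ and the rates.

\textbf{Step 1: beliefs.} Call a history \emph{plain} if it contains only good pieces, each disclosed on arrival. Consider a plain history at $t\le1$ with record $h$ of size $m\ge k$. The evidence sets consistent with it consist of $h$ and some bad pieces. The set $h$ produces this history with probability one, and the others with probability at most one.

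Compared with $h$, the arrival dates of a set with $i$ extra pieces have relative density at most $e^{\bar\mu t}\mu_m\cdots\mu_{m+i-1}$. An extra piece at $u>s_h$ is bad with probability at most $\eta+\lambda_1u$. So the sets with an extra piece after $s_h$ have total relative weight at most
\[
e^{\bar\mu t}\left[\mu_m\int_0^t(\eta+\lambda_1u)\,du+(\eta+\lambda_1t)\sum_{i\ge2}\frac{(\bar\mu t)^i}{i!}\right].
\]
All other consistent sets have value $v_t(h)$. Bayes' rule therefore gives, for almost every plain history with at least $k$ pieces,
\begin{equation}\label{eq:plain}
\pi_t\ge v_t(h)-\tfrac12\mu_m\lambda_1t^2-M(t^3+\eta).
\end{equation}

\textbf{Step 2: the equilibrium surplus.} Let $A$ be the event that the first $k+1$ pieces are good and $\tau:=\tau_{k+1}<\varepsilon$. Define the \emph{surplus} of a plan as
\[
\Ex\left[\int_\tau^\infty e^{-rt}(\pi_t-\theta_t)\,dt\;\middle|\;A\right].
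\]
Let $\tau'$ be the arrival date of the $(k+1)$th good piece, and let $B=\{\tau'<\varepsilon\}$. The date $\tau'$ is public in equilibrium, so $\Ex[\one_B\int_{\tau'}^\infty e^{-rt}(\pi_t-\theta_t)\,dt]=0$. We have $A\subseteq B$ and $\tau'=\tau$ on $A$. Also, $\Pr(B\setminus A)=O(\varepsilon^{k+2})$, while $\Pr(A)$ is of exact order $\varepsilon^{k+1}$. The equilibrium surplus thus tends to zero as $\varepsilon\to0$.

\textbf{Step 3: a deviation.} On $A$, let the sender conceal piece $k+1$ and all later bad pieces forever, and disclose later good pieces on arrival. The resulting histories are plain. Their law at each date is absolutely continuous with respect to the equilibrium law, because plain histories of every size up to $n$ have positive density in equilibrium. So \eqref{eq:plain} applies. Fix $t\in[\varepsilon,1]$ and condition on $A$.
\begin{itemize}[itemsep=2pt]
\item If nothing arrives in $(\tau,t]$, then $h=E^k$ and $v_t(h)\ge v_t(E_t)-\lambda_1\varepsilon-\eta$. Hence $\pi_t-v_t(E_t)\ge-\frac12\mu_k\lambda_1t^2-M(t^3+\eta+\varepsilon)$.
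\item Exactly one piece arrives, and it is bad, with probability between $\frac12\mu_{k+1}\lambda_1t^2-M(t^3+\varepsilon)$ and $Mt^2$. In this case $\pi_t-v_t(E_t)\ge1-M(t+\eta)$.
\item The remaining cases have probability at most $\bar\mu t$. The sender's newest piece is then either disclosed or bad, so $v_t(E_t)\le v_t(h)$. Hence $\pi_t-v_t(E_t)\ge-M(t^2+\eta)$.
\end{itemize}
With $c=\frac12\lambda_1(\mu_{k+1}-\mu_k)>0$, these bounds add up to
\[
\Ex[\pi_t-\theta_t\mid A]\ge ct^2-M(t^3+\eta+\varepsilon).
\]
After enlarging $M$, this also holds for $t>1$, since the left side is at least $-1$. Dates before $\varepsilon$ contribute at least $-\varepsilon$. As $\varepsilon\to0$, the surplus from the deviation therefore has lower limit at least
\[
\frac{2c}{r^3}-\frac{6M}{r^4}-\frac{M\eta}{r}.
\]
This is positive if $r>3M/c$ and $\eta$ is zero or small enough given $r$. By Step 2 the deviation is profitable for small $\varepsilon$, a contradiction. \qed

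\subsection{Proof of Proposition \ref{prop:multiple}}

\textbf{On path.} The quantity $z(h)=e^{\Lambda t}(v_t(h)-p^*)=e^{\Lambda s_h}(x_h-p^*)$ does not depend on $t$, and $\Ex z(E_t)=p_0-p^*$. Define $c_t$ by
\[
c_t+\Ex\big[(z(E_t)-c_t)^+\one_{\{K_t=2\}}\big]=p_0-p^*.
\]
As a function of the unknown, the left side has slope at least $\Pr(K_t<2)>0$. It is also continuous and nondecreasing in $t$. So $c_t$ is well defined, continuous and nonincreasing.

Let the sender remain silent until $K_t=2$ and $z(E_t)\ge c_t$, and then disclose both pieces. The equation for $c_t$ says that the belief after silence is $p_t=p^*+e^{-\Lambda t}c_t$. A sender with two pieces obtains $\max\{p_t,v_t(E_t)\}$ at every date. The indicator of silence is a monotone weight, so $p_t\ge I_0(p_0,t)$ by Lemma \ref{lem:min}. This bound is continuous, positive, and at least the increasing function $I_0(0,t)$. Hence $p_t\ge\underline p$ for some $\underline p>0$ and all $t$.

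\textbf{Off path.} Fix $\varepsilon<\underline p/\lambda_0$. If a single piece is disclosed at $\sigma$, put $\sigma_i=\sigma+i\varepsilon$ for $i\ge0$. On $[\sigma_i,\sigma_{i+1})$, the receiver believes that the sender's second piece is bad and arrived at $\sigma_i$, so $\pi_t\le\lambda_0\varepsilon$. There is one exception. If the disclosed piece is dated $\sigma$, then on $[\sigma_0,\sigma_1)$ she believes that it is the sender's second piece.

After such a history, the sender discloses his other piece as soon as he has it and doing so strictly raises the belief. This is optimal, because once $v_t(E_t)$ exceeds the belief it does so forever. The type in which the receiver believes on $[\sigma_i,\sigma_{i+1})$ is silent on that interval and discloses at $\sigma_{i+1}$. Her beliefs thus follow Bayes' rule within each interval, and the rule does not apply to silence at $\sigma_{i+1}$.

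\textbf{Deviations from silence.} A sender with two pieces who discloses only one never obtains more than $v_t(E_t)$, so he does not gain. A sender with one piece who discloses it gains at most $\varepsilon$ on $[\sigma_0,\sigma_1)$. After $\sigma_1$, he loses at least $\underline p-\lambda_0\varepsilon$ per unit of time until his second piece arrives. From then on he obtains at most $\max\{\lambda_0\varepsilon,v_t(E_t)\}\le\max\{p_t,v_t(E_t)\}$. His net gain is at most
\[
\varepsilon-(\underline p-\lambda_0\varepsilon)\frac{e^{-(r+\mu_1)\varepsilon}}{r+\mu_1},
\]
which is negative for small $\varepsilon$. \qed

\end{document}
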